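\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\nash}{\mathit{NE}}
\newcommand{\ce}{\mathit{CE}}
\newcommand{\cce}{\mathit{CCE}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Axiomatic Characterization\\ of Correlated Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{Bran26} showed that consistency, consequentialism, and rationality single out correlated equilibrium among total, continuous, and convex-valued solution concepts. We give a short, self-contained proof. It reduces the theorem to the fact that a player can be told to decline a fair bet on another player's coin toss, and it obtains this fact from two intermediate value arguments in $2\times2$ games. Brandl's characterization of coarse correlated equilibrium follows with little extra work.
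\end{abstract}

\section{Introduction}\label{sec:introduction}

A mediator who privately recommends actions can coordinate players in ways that independent randomization cannot. The standard account of which recommendations will be obeyed is correlated equilibrium \citep{Auma74}. Its definition presupposes that players update their beliefs and maximize expected payoffs. \citet{Bran26} derived this behavior from axioms that compare recommendations across games.

There are three substantive axioms. \emph{Consistency} says that a recommendation scheme that works in two games works in their mixtures. \emph{Consequentialism} says that duplicating an action is immaterial, provided that the copies carry the same information. \emph{Rationality} forbids recommending a strictly dominated action. Brandl's main theorem is that correlated equilibrium is the one solution concept with these properties that has a closed graph and nonempty, convex values.

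The hard half of the theorem is that the axioms force \emph{every} correlated equilibrium to be returned. The original proof first shows this for the Nash equilibria of a class of two-player zero-sum games. That step rests on a variant of the Birkhoff--von Neumann theorem, on reductions for equilibria that are not uniform or lack full support, and on the proof of an earlier characterization of Nash equilibrium.

We prove the same theorem without this step. Offer player $i$ a bet at even odds on the action of a player $j$, who tosses a fair coin and has nothing at stake. If the mediator can always tell $i$ to decline, then linear algebra gives all correlated equilibria. A first intermediate value argument shows that, of any two players, at least one can be told to decline. That player then cannot be made to lose on average in matching pennies, and a second intermediate value argument gives the conclusion for the other player.

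The only outside result we use is the existence of Nash equilibria, and only to see that correlated equilibria exist. As a by-product, we reprove Brandl's second theorem, which concerns the coarse correlated equilibria of \citet{MoVi78}.

\section{Related Work}\label{sec:related-work}

The model, the axioms, and both theorems are due to \citet{Bran26}, whose proof is the only earlier one we know. Several of its ideas are retained here, and each is proved where it is used:
\begin{itemize}
\item passing to a homogeneous refinement and treating pure equilibria first;
\item considering one player and one recommendation at a time, and decomposing payoffs along adjacent action profiles;
\item symmetrizing matching pennies and varying its stakes continuously;
\item the auxiliary games that exclude non-equilibria, and the diagonal blow-up used for coarse correlated equilibrium.
\end{itemize}
What is new is the reduction to a single bet per ordered pair of players, together with the argument that transfers the conclusion from one player to the other (Lemmas~\ref{lem:bets}--\ref{lem:coins}). These replace Appendices~C and~D of that paper. We also obtain pure equilibria by one averaging step, without iterated dominance.

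For independent randomization, \citet{BrBr24} characterize Nash equilibrium by similar axioms, following their work on maximin strategies \citep{BrBr19}. The technique of cloning actions, permuting the clones, and averaging the resulting games comes from this line of work; see Lemma~1 of \citet{BrBr24}. Our Lemmas~\ref{lem:pure} and~\ref{lem:uniform} use simple instances of it. Unlike the original proof, ours does not invoke their theorem or its proof.

Reading payoff differences as bets is familiar from \citet{NaMc90}, who characterize correlated equilibrium by the absence of arbitrage in a given game. \citet{Babi14} axiomatizes correlated and coarse correlated equilibrium with a different list of axioms. We use neither result.

\section{Preliminaries}\label{sec:prelims}

The players are $N=\{1,\dots,n\}$. Each player $i$ has a nonempty finite set $A_i$ of actions, which may be any such subset of a fixed infinite universe. A \emph{game} on $A=A_1\times\dots\times A_n$ is a map $G\colon A\to\mathbb R^n$, and a \emph{correlated strategy} is an element $p$ of the set $\Delta(A)$ of distributions on $A$. We denote its marginals by $p_i$ and $p_{-i}$ and call $a_i$ \emph{unplayed} if $p_i(a_i)=0$. We write $\chi_x$ for the indicator of a point $x$, which is also the point mass at $x$, and $\langle\cdot,\cdot\rangle$ for the standard inner product.

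A \emph{solution concept} $f$ assigns a set $f(G)\subseteq\Delta(A)$ to each game $G$ on each $A$. It is \emph{total} if these sets are nonempty, \emph{convex-valued} if they are convex, and \emph{continuous} if $\{(G,p)\colon p\in f(G)\}$ is closed for each fixed $A$.

The set $\ce(G)$ of \emph{correlated equilibria} consists of all $p$ with
\begin{equation}\label{eq:ce}
\langle p(c,\cdot),\,G_i(c,\cdot)-G_i(b,\cdot)\rangle\ge0\qquad\text{for all $i\in N$ and $b,c\in A_i$.}
\end{equation}
The product distributions in $\ce(G)$ form the set $\nash(G)$ of \emph{Nash equilibria}. The set $\cce(G)$ of \emph{coarse correlated equilibria} consists of all $p$ with $\langle p,G_i\rangle\ge\langle p_{-i},G_i(b,\cdot)\rangle$ for all $i\in N$ and $b\in A_i$.

A game $G$ on $A$ is a \emph{blow-up} of a game $G'$ on $A'$ if $G=G'\circ\phi$ for surjections $\phi_i\colon A_i\to A_i'$. Actions with the same image are \emph{clones}. The image of $p\in\Delta(A)$ under $\phi$ is written $\phi_*p$. We call $p$ \emph{clone-symmetric} if there are numbers $\alpha_i(a_i)\in[0,1]$ with
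\[
p(a_i,\cdot)=\alpha_i(a_i)\sum_{b\colon\phi_i(b)=\phi_i(a_i)}p(b,\cdot)\qquad\text{for all $i\in N$ and $a_i\in A_i$.}
\]
Product distributions are clone-symmetric. So are distributions obtained by splitting actions among their clones in fixed proportions, which includes adding unplayed clones.

\section{The axioms}\label{sec:axioms}

The following three definitions are those of \citet{Bran26}.

\begin{definition}[Consistency]
$f$ is \emph{consistent} if $f(G)\cap f(H)\subseteq f(\lambda G+(1-\lambda)H)$ whenever $G$ and $H$ have the same action sets and $0\le\lambda\le1$.
\end{definition}

\begin{definition}[(Strong) consequentialism]
$f$ is \emph{consequentialist} if, for every blow-up $G=G'\circ\phi$ and every clone-symmetric $p$,
\[
p\in f(G)\iff\phi_*p\in f(G').
\]
It is \emph{strongly consequentialist} if the equivalence holds for all $p$.
\end{definition}

Taking $\phi$ bijective shows that the names of actions do not matter, so we name them as convenient. An action $b$ of player $i$ \emph{dominates} $c$ if $G_i(b,x)>G_i(c,x)$ for all $x\in A_{-i}$. It is \emph{dominant} if it dominates all of $i$'s other actions.

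\begin{definition}[(Weak) rationality]
$f$ is \emph{rational} if, for all $G$ and $p\in f(G)$, every dominated action is unplayed. It is \emph{weakly rational} if, for all $G$ and $p\in f(G)$, every dominant action has positive probability.
\end{definition}

Most of the proof needs only a condition between these two. We say that $f$ \emph{enforces dominant actions} if, for all $G$ and $p\in f(G)$, every dominant action has probability~$1$. Rationality implies this.

\section{Results}\label{sec:results}

Our aim is the following theorem, for any number of players and arbitrary real payoffs.

\begin{theorem}[\citealp{Bran26}]\label{thm:ce}
A solution concept $f$ is total, continuous, convex-valued, consistent, consequentialist, and rational if and only if $f=\ce$.
\end{theorem}

Nearly all of the work goes into one inclusion.

\begin{proposition}[Containment of $\ce$]\label{prop:main}
Let $f$ be total, continuous, convex-valued, consistent, and consequentialist, and suppose that it enforces dominant actions. Then $\ce(G)\subseteq f(G)$ for every game $G$.
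\end{proposition}

The same proposition leads to the companion theorem.

\begin{theorem}[\citealp{Bran26}]\label{thm:cce}
A solution concept $f$ is total, continuous, convex-valued, consistent, strongly consequentialist, and weakly rational if and only if $f=\cce$.
\end{theorem}

\section{Proof outlines}\label{sec:proofs}

For Proposition~\ref{prop:main}, we may assume that $f$ is invariant under scaling. Consistency then lets us add games that share a solution (Appendix~\ref{app:prelims}). The proof has three parts.
\begin{enumerate}
\item \emph{Pure equilibria are returned} (Appendix~\ref{app:pure}). If the opponents play a single profile, averaging over many unplayed clones of that profile turns a strict best reply into a dominant action.
\item \emph{Coin tosses suffice} (Appendix~\ref{app:bets}). Suppose that $i$ declines fair bets on the other players' coins. Cloning extends this to fair bets between two adjacent profiles, and such bets span all fair bets. It follows that $f$ returns all correlated equilibria of games in which only $i$ is paid.
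\item \emph{Bets on coin tosses are declined} (Appendix~\ref{app:pennies}). In matching pennies, symmetric distributions are described by one number, their correlation. If correlation $0$ is returned while $i$ has a nonzero stake, then $i$ declines the bet on $j$'s coin. Varying the stakes gives this for one of the two players. Part~2, applied to that player, supplies the sign needed to repeat the argument for the other.
\end{enumerate}
Every game is a sum of games in which only one player is paid, so the proposition follows. One auxiliary game gives the reverse inclusion and Theorem~\ref{thm:ce} (Appendix~\ref{app:ce}). Appendix~\ref{app:cce} proves Theorem~\ref{thm:cce} and is not needed for Theorem~\ref{thm:ce}.

\section{Discussion}\label{sec:discussion}

\begin{remark}[Convex-valuedness]
Convex-valuedness is what reduces matching pennies to one dimension. \citet[Section~7]{Bran26} asks whether it is needed in Theorem~\ref{thm:cce}, and whether omitting it from Theorem~\ref{thm:ce} leaves only $\nash$ and $\ce$. For $n\ge2$, one example answers both questions. Let
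\[
g(G)=\{p\in\Delta(A)\colon p_1\otimes\dots\otimes p_n\in\nash(G)\}.
\]
Then $g$ inherits totality, continuity, consistency, and rationality from $\nash$. It is strongly consequentialist because the marginals of $\phi_*p$ are the images of the marginals of $p$. In matching pennies, $g$ returns the uniform distribution on the two matching profiles, which is not a coarse correlated equilibrium. So $g$ differs from $\nash$, $\ce$, and $\cce$, and the answers are yes and no, respectively.
\end{remark}

\begin{remark}[Continuity]
We use continuity in Lemmas~\ref{lem:homogeneous}, \ref{lem:pure}, \ref{lem:bets}, and~\ref{lem:coins}. Our proof does not settle Brandl's question of whether it can be dropped.
\end{remark}

\appendix
\section*{APPENDIX}

\section{Preliminaries}\label{app:prelims}

In Appendices~\ref{app:prelims}--\ref{app:pennies}, $f$ satisfies the hypotheses of Proposition~\ref{prop:main}. For a game $G$, let $G^{[i]}$ be the game that keeps $i$'s payoffs and pays everyone else $0$. Thus $G=\sum_iG^{[i]}$, and $\ce(G)\subseteq\ce(G^{[i]})$ for each $i$.

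If $\pi=(\pi_1,\dots,\pi_n)$ permutes each player's actions, then $G\circ\pi$ is a blow-up of $G$. Hence $p\in f(G)$ implies $p\circ\pi\in f(G\circ\pi)$. By consistency, for any group $\Gamma$ of such permutations that leave $p$ invariant,
\begin{equation}\label{eq:average}
p\in f(G)\quad\Longrightarrow\quad p\in f\Bigl(\frac1{|\Gamma|}\sum_{\pi\in\Gamma}G\circ\pi\Bigr).
\end{equation}

\begin{lemma}[Homogeneous refinement]\label{lem:homogeneous}
The solution concept $\tilde f(G)=\bigcap_{\lambda>0}f(\lambda G)$ also satisfies the hypotheses of Proposition~\ref{prop:main}.
\end{lemma}
\begin{proof}
Each map $G\mapsto f(\lambda G)$ satisfies the hypotheses, and all of them except totality pass to intersections. The zero game on $A$ is a blow-up of a game with one profile, so $f(0)$ contains every $\chi_a$ and hence equals $\Delta(A)$. Mixing with the zero game gives $f(\lambda G)\subseteq f(\mu G)$ for $\lambda\ge\mu>0$. Thus $\tilde f(G)$ is an intersection of nested nonempty compact sets, and it is nonempty.
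\end{proof}

Since $\tilde f\subseteq f$, it is enough to prove Proposition~\ref{prop:main} for $\tilde f$. Until the end of Appendix~\ref{app:pennies}, we therefore assume that $f(\lambda G)=f(G)$ for all $\lambda>0$. Consistency then reads
\begin{equation}\label{eq:add}
f(G)\cap f(H)\subseteq f(G+H).
\end{equation}

\section{Pure Nash equilibria}\label{app:pure}

\begin{lemma}[Pure equilibria]\label{lem:pure}
If every profile in $\supp(p)$ is a pure Nash equilibrium of $G$, then $p\in f(G)$.
\end{lemma}
\begin{proof}
By convex-valuedness and \eqref{eq:add}, we may assume that $p=\chi_a$ and $G=G^{[i]}$. Let $G'$ arise from $G$ by paying each player $k$ a bonus $\eps>0$ for choosing $a_k$. By continuity, it suffices to show that $\chi_a\in f(G')$.

Take any $r\in f(G')$. Each $j\ne i$ has the dominant action $a_j$ and so plays it with probability~$1$ under $r$. Give each $j\neq i$ another $m$ unplayed clones of $a_j$. Apply \eqref{eq:average} to the group of all permutations of the opponents' actions that fix each $a_j$. We obtain a game $\bar G$ with $r\in f(\bar G)$.

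A random permutation in this group sends any action of $j$ to $a_j$ or one of its new clones with probability at least $m/(m+|A_j|-1)$. So for each profile $x$ of $i$'s opponents in $\bar G$, there is $\mu_x\in\Delta(A_{-i})$ with
\[
\bar G_i(c,x)=\langle\mu_x,G_i'(c,\cdot)\rangle\ \text{ for all $c\in A_i$},\qquad
\mu_x(a_{-i})\ge\prod_{j\ne i}\frac{m}{m+|A_j|-1}.
\]
The bound does not depend on $x$ and tends to $1$. Since $a_i$ is the unique best reply to $a_{-i}$ in $G'$, it is dominant in $\bar G$ for large $m$. Hence $r=\chi_a$.
\end{proof}

\section{Reduction to coin tosses}\label{app:bets}

Fix a player $i$, and let $X=A_{-i}$ be the set of profiles of the other players.

\begin{definition}[Bets]
For $T\colon X\to\mathbb R$, let $B_i(T)$ be the game in which $i$ chooses between action $0$ (decline), which pays $0$, and action $1$ (accept), which pays $T(x)$ against $x\in X$. All other players are paid $0$. For $q\in\Delta(X)$, let
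\[
D(q)=\{T\colon\chi_0\otimes q\in f(B_i(T))\}.
\]
For $j\ne i$, we say that $i$ \emph{declines $j$'s coin} if $T\in D(q)$ in the following case: $j$ has the actions $\pm1$, all players other than $i$ and $j$ have one action, $T(x)=x_j$, and $q$ is uniform.
\end{definition}

By homogeneity and \eqref{eq:add}, $D(q)$ is closed under positive multiples and sums. By Lemma~\ref{lem:pure}, it contains every $T$ that is nonpositive on $\supp(q)$.

\begin{lemma}[From coins to all bets]\label{lem:bets}
Suppose that $i$ declines the coin of every $j\ne i$ with $|A_j|\ge2$. Then $T\in D(q)$ whenever $\langle q,T\rangle\le0$.
\end{lemma}
\begin{proof}
Call $x,y\in X$ \emph{adjacent} if they differ in the action of exactly one player, denoted by $j$ below.

\emph{Step 1: If $x,y$ are adjacent and $q(x)=q(y)$, then $\chi_x-\chi_y\in D(q)$.}
Let $r=\frac12(\chi_x+\chi_y)$. Let $S(z)=1$ if $z_j=x_j$, and $S(z)=-1$ otherwise. Then $B_i(S)$ is a blow-up of the bet on $j$'s coin, and $\chi_0\otimes r$ is a product distribution, so $S\in D(r)$. Adding $\chi_x-\chi_y-S$, which vanishes on $\supp(r)$, gives $\chi_x-\chi_y\in D(r)$. Also, $\chi_x-\chi_y\in D(\chi_z)$ for all $z\ne x,y$. As $q$ is a mixture of $r$ and these point masses, convex-valuedness proves the claim.

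\emph{Step 2: If $q$ has positive rational entries, then $\langle q,T\rangle=0$ implies $T\in D(q)$.}
For $x,y\in X$, put
\[
T_{xy}=\frac{\chi_x}{q(x)}-\frac{\chi_y}{q(y)}.
\]
First let $x,y$ be adjacent, and write $q(x)/q(y)=k/\ell$ with positive integers $k,\ell$. Split $x_j$ evenly among $k$ clones and $y_j$ evenly among $\ell$ clones. Each copy of $x$ is now adjacent to each copy of $y$ and has the same probability. The hypothesis of the lemma still holds, so Step~1 applies to these $k\ell$ pairs. The sum of the $k\ell$ bets pays $\ell$ on each copy of $x$ and $-k$ on each copy of $y$. Merging the clones gives $\ell\chi_x-k\chi_y\in D(q)$, and hence $T_{xy}\in D(q)$.

Any two profiles are joined by a chain of adjacent ones, and $T_{xy}+T_{yz}=T_{xz}$. So $D(q)$ contains all $T_{xy}$. Since $T_{yx}=-T_{xy}$, it contains their linear span. If $\langle q,T\rangle=0$, then $T=\sum_xq(x)T(x)\,T_{xy}$ for any fixed $y$, so $T\in D(q)$.

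\emph{Step 3: The general case.}
Choose distributions $q^m\to q$ with positive rational entries. Step~2 gives $T-\langle q^m,T\rangle\in D(q^m)$, so $T-\langle q,T\rangle\in D(q)$ by continuity. Adding the nonpositive constant $\langle q,T\rangle$ gives $T\in D(q)$.
\end{proof}

\begin{lemma}[Games in which one player is paid]\label{lem:one-player}
Under the hypothesis of Lemma~\ref{lem:bets}, $\ce(G)\subseteq f(G)$ for every game $G$ on $A$ with $G=G^{[i]}$.
\end{lemma}
\begin{proof}
Conditioning on $i$'s recommendation writes a correlated equilibrium as a mixture of distributions $\chi_b\otimes q$ in which $b$ is a best reply to $q\in\Delta(X)$. By convex-valuedness, it suffices to treat one of these.

For $c\ne b$, let $T_c=G_i(c,\cdot)-G_i(b,\cdot)$, so that $\langle q,T_c\rangle\le0$. Let $H^c$ pay player $i$ the amount $T_c(x)$ at each profile $(c,x)$, with all other payoffs $0$. This game is a blow-up of $B_i(T_c)$ in which every action other than $c$ means declining. Hence $\chi_b\otimes q\in f(H^c)$ by Lemma~\ref{lem:bets} and consequentialism.

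In the remainder $G-\sum_{c\ne b}H^c$, no player's payoff depends on their own action, so every profile is a pure equilibrium. Lemma~\ref{lem:pure} and \eqref{eq:add} give $\chi_b\otimes q\in f(G)$.
\end{proof}

\section{Matching pennies}\label{app:pennies}

Fix distinct players $i$ and $j$. Give each of them the actions $\pm1$, and give every other player one action and payoff $0$. For $\alpha,\beta\in\mathbb R$, let $M(\alpha,\beta)$ be the game that pays $\alpha a_ia_j$ to $i$ and $\beta a_ia_j$ to $j$. For $t\in[-1,1]$, define
\[
p^t(a)=\tfrac14(1+t\,a_ia_j),\qquad I(\alpha,\beta)=\{t\in[-1,1]\colon p^t\in f(M(\alpha,\beta))\}.
\]
Under $p^t$, both marginals are uniform, and the expectation of $a_i$ given $a_j$ is $ta_j$.

\begin{lemma}[From independent play to coins]\label{lem:uniform}
Let $0\in I(\alpha,\beta)$. If $\alpha\ne0$, then $i$ declines $j$'s coin. If $\beta\ne0$, then $j$ declines $i$'s coin.
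\end{lemma}
\begin{proof}
By symmetry, we need only prove the first claim. Swapping $i$'s actions preserves $p^0$ and negates the game, so we may assume that $\alpha>0$. Give $i$, the row player, an unplayed clone of $+1$ as a third row. Apply \eqref{eq:average} to the swap of the first two rows, and then merge these rows, which have become clones:
\[
\begin{pmatrix}\alpha,\beta&-\alpha,-\beta\\-\alpha,-\beta&\alpha,\beta\\\alpha,\beta&-\alpha,-\beta\end{pmatrix}
\longrightarrow
\begin{pmatrix}0,0&0,0\\0,0&0,0\\\alpha,\beta&-\alpha,-\beta\end{pmatrix}
\longrightarrow
\begin{pmatrix}0,0&0,0\\\alpha,\beta&-\alpha,-\beta\end{pmatrix}.
\]
For the last game, $f$ thus returns the uniform distribution on the top row. By Lemma~\ref{lem:pure}, it returns the same distribution for
\[
\begin{pmatrix}0,0&0,0\\0,-\beta&0,\beta\end{pmatrix}.
\]
The sum of these two games is $\alpha$ times the bet on $j$'s coin, so \eqref{eq:add} and homogeneity finish the proof.
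\end{proof}

\begin{lemma}[All coins are declined]\label{lem:coins}
Players $i$ and $j$ decline each other's coins.
\end{lemma}
\begin{proof}
Swapping the actions of both players at once leaves $M(\alpha,\beta)$ unchanged. The average of any solution and its swapped image is therefore a solution, and it has the form $p^t$. So $I(\alpha,\beta)$ is nonempty, and it is an interval by convex-valuedness. This yields an intermediate value property:
\begin{quote}
$(*)$\quad If $I$ contains some $t\ge0$ at one end of a segment in the $(\alpha,\beta)$-plane and some $t\le0$ at the other end, then $0\in I$ somewhere on the segment.
\end{quote}
Indeed, consider the set of points of the segment where $I$ meets $[0,1]$ and the set where $I$ meets $[-1,0]$. Both are nonempty, both are closed by continuity, and together they cover the segment. So they share a point, and there the interval $I$ contains $0$.

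By Lemma~\ref{lem:pure}, $1\in I(1,0)$ and $-1\in I(0,-1)$. The segment from $(1,0)$ to $(0,-1)$ misses the origin. By $(*)$ and Lemma~\ref{lem:uniform}, one of the two players declines the other's coin. Exchanging their names if necessary, assume that $j$ declines $i$'s coin.

We claim that $I(1,-1)$ contains no $t>0$. Suppose that it does, and let $H$ pay $a_j(a_i+t)$ to $j$ and $0$ to everyone else. Under $p^t$, the expectation of $a_i+t$ is $2t$ given $a_j=1$, and it is $0$ given $a_j=-1$. So $p^t\in\ce(H)$, and Lemma~\ref{lem:one-player}, applied to player $j$, gives $p^t\in f(H)$. By \eqref{eq:add}, $p^t\in f(M(1,-1)+H)$. In this game $j$'s payoff is $ta_j$, so $+1$ is dominant for $j$. But $p^t$ gives it probability $\frac12$, a contradiction.

Hence $I(1,-1)$ contains some $t\le0$. Applying $(*)$ to the segment from $(1,0)$ to $(1,-1)$ gives $0\in I(1,\beta)$ for some $\beta$. By Lemma~\ref{lem:uniform}, $i$ declines $j$'s coin as well.
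\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $p\in\ce(G)$. By Lemma~\ref{lem:coins}, the hypothesis of Lemma~\ref{lem:one-player} holds for every player $i$ (vacuously if $n=1$). So $p\in\ce(G^{[i]})\subseteq f(G^{[i]})$ for all $i$, and \eqref{eq:add} gives $p\in f(G)$.
\end{proof}

\section{$f=\ce$}\label{app:ce}

\begin{proof}[Proof of Theorem~\ref{thm:ce}]
We first check that $\ce$ has the listed properties. It is total because every finite game has a Nash equilibrium in mixed strategies \citep{Nash51}. The inequalities \eqref{eq:ce} are bilinear in $(G,p)$, which gives continuity, convex-valuedness, and consistency. They fail if $b$ dominates $c$ and $p_i(c)>0$, which gives rationality. For clone-symmetric $p$, the left side of \eqref{eq:ce} equals $\alpha_i(c)$ times the corresponding expression for $G'$, $\phi_*p$, $\phi_i(b)$, and $\phi_i(c)$. Each action that is played under $\phi_*p$ has a clone $c$ with $\alpha_i(c)>0$, so consequentialism follows.

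Now let $f$ have the listed properties. Proposition~\ref{prop:main} gives $\ce\subseteq f$. For the reverse inclusion we follow \citet[Appendix~E]{Bran26}. Suppose that $p\in f(G)$ violates \eqref{eq:ce} for some $i$, $b$, and $c$. By adding an unplayed clone of $b$ and using it in place of $b$, we may assume that $p(b,\cdot)=0$. Choose $\eps>0$ so small that
\[
T=G_i(c,\cdot)-G_i(b,\cdot)+\eps\quad\text{satisfies}\quad\langle p(c,\cdot),T\rangle<0.
\]
Let $H$ pay $0$ to all players other than $i$, and let
\[
H_i(a_i,\cdot)=\begin{cases}T&\text{if }\langle p(a_i,\cdot),T\rangle\ge0,\\0&\text{otherwise.}\end{cases}
\]
Every action of $i$ pays either $T$ or $0$, and each recommendation selects the better of the two. So $p\in\ce(H)\subseteq f(H)$, and consistency gives $p\in f(\frac12(G+H))$. Since $H_i(b,\cdot)=T$ and $H_i(c,\cdot)=0$, action $b$ pays exactly $\eps/2$ more than $c$ against every profile in this game. As $p_i(c)>0$, this contradicts rationality.
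\end{proof}

\section{Characterization of $\cce$}\label{app:cce}

We use the following \emph{diagonal blow-up} of a pair $(G,p)$. Write $p=\sum_{\ell\in L}w_\ell\chi_{a^\ell}$, where $L$ is a finite set of new labels, the weights are positive, and profiles may repeat. For each $\ell$, give every player $k$ a new action $\ell$ that is a clone of $a_k^\ell$, and put probability $w_\ell$ on $(\ell,\dots,\ell)$. All old actions are then unplayed. A strongly consequentialist solution concept returns the new distribution in the new game exactly when it returns $p$ in $G$.

\begin{lemma}[Dominant actions]\label{lem:dominant}
If $f$ is consistent, strongly consequentialist, and weakly rational, then it enforces dominant actions.
\end{lemma}
\begin{proof}
Suppose that $b$ is dominant for $i$ in $G$, that $p\in f(G)$, and that $p(a^*)>0$ for some $a^*$ with $a_i^*\ne b$. For each $a\in\supp(p)$ with $a_i=b$, cut $p(a)$ into equal pieces of size at most $p(a^*)/|A|$, and cut one piece of the same size from $p(a^*)$. Form the diagonal blow-up with one label for each piece and one for each remaining positive mass.

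Apply \eqref{eq:average}, which uses only consistency and consequentialism, to the weight-preserving permutations of $L$, acting on all players at once and fixing the old actions. In each permuted game, every action of $i$ other than the old action $b$ is either a clone of $b$ or dominated by $b$. By the choice of the pieces, it is dominated by $b$ in at least one of them. So $b$ is dominant in the average, although it is unplayed. This contradicts weak rationality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cce}]
The concept $\cce$ contains $\ce$ and is defined by bilinear inequalities, so it is total, continuous, convex-valued, and consistent. In a blow-up, the inequalities for $p$ are those for $\phi_*p$, which gives strong consequentialism. If a dominant action has probability below $1$, committing to it is strictly profitable, which gives weak rationality.

Now let $f$ have the listed properties. Lemma~\ref{lem:dominant} and Proposition~\ref{prop:main} give $\ce\subseteq f$. If $n=1$, then $\cce=\ce$, and merging the payoff-maximizing actions into one dominant action shows that $f\subseteq\ce$. So let $n\ge2$, and fix $G$ and $p$. Both $f$ and $\cce$ are strongly consequentialist, so we may replace $(G,p)$ by a diagonal blow-up. There are then maps $\rho_i\colon A_{-i}\to L$ with $a_i=\rho_i(a_{-i})$ for all $a\in\supp(p)$. Put
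\[
R_{i,c}(x)=G_i(c,x)-G_i(\rho_i(x),x).
\]
Then $p\in\cce(G)$ if and only if $\langle p_{-i},R_{i,c}\rangle\le0$ for all $i$ and $c$.

Suppose that $p\in\cce(G)$. Let $H^{i,c}$ pay player $i$ the amount $R_{i,c}(x)$ at each profile $(c,x)$, with all other payoffs $0$. This is a blow-up of $B_i(R_{i,c})$. The bet $R_{i,c}$ has nonpositive expectation and vanishes whenever $p$ recommends $c$. So the image of $p$ is a correlated equilibrium of $B_i(R_{i,c})$, and strong consequentialism gives $p\in f(H^{i,c})$. In the remainder $G-\sum_{i,c}H^{i,c}$, no player's payoff depends on their own action, so $p$ is a correlated equilibrium there and is returned. The same holds for all positive multiples of these games, and consistency gives $p\in f(G)$. Hence $\cce\subseteq f$.

Suppose that $p\notin\cce(G)$. Then $\langle p_{-i},R_{i,b}\rangle>\eps>0$ for some $i$, $b$, and $\eps$. Each new action is a clone of an old one, so we may take $b$ to be old and hence unplayed. Let $H$ pay only player $i$, who receives $0$ at $(b,x)$, receives $R_{i,b}(x)-\eps$ at $(\rho_i(x),x)$, and receives $-C$ at all other profiles. For large $C$, following $p$ has positive expected payoff in $H$, committing to $b$ pays $0$, and committing to any other action never pays more than following. So $p\in\cce(H)\subseteq f(H)$. Also for large $C$, the unplayed action $b$ is dominant in $\frac12(G+H)$. By consistency and weak rationality, $p\notin f(G)$.
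\end{proof}

\end{document}
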